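\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak m}
\def\fka{\mathfrak a}
\def\fkp{\mathfrak p}
\def\fkY{\mathfrak Y}
\def\calO{\mathcal O}
\def\calI{\mathcal I}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\Spec{\operatorname{Spec}}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{ht}}
\def\CH{\operatorname{CH}}

\begin{document}

\title[One-fibered ideals]{Normality and existence of one-fibered ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13B22, 13A18, 13A30, 14C15}
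\thanks{{\em Key words and phrases.} Rees valuation, one-fibered ideal, normal ideal, Rees algebra, zero-cycle}

\begin{abstract}
An ideal of a Noetherian domain is one-fibered if it has exactly one Rees valuation. We establish three results on such ideals:
\begin{enumerate}
\item[(1)] a nonzero proper ideal $I$ is normal and one-fibered if and only if, for all $n$, the relation $xy\in I^{2n}$ forces $x\in I^n$ or $y\in I^n$. This answers a question of H\"ubl and Swanson;
\item[(2)] given a field $k$ and $d\ge 2$, every $d$-dimensional complete normal local domain $(A,\m)$ with residue field $k$ has a one-fibered $\m$-primary ideal if and only if $k$ is algebraic over a finite field;
\item[(3)] for all $d\ge 2$ and $r\ge 1$ there is a $d$-dimensional normal isolated singularity over $\CC$ on which each $\m$-primary ideal has at least $r$ Rees valuations.
\end{enumerate}
\end{abstract}

\maketitle

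\section{Introduction}\label{intro}

In \cite{Sal}, Sally showed that an analytically unramified local ring $(A,\m)$ is analytically irreducible as soon as some $\m$-primary ideal has a single Rees valuation. H\"ubl and Swanson \cite{HS} later described these ideals by the way products fall into their powers. This paper treats the two problems that arise from these works: the normality of the ideals for which the description is sharpest, and the existence of such ideals in normal local rings.

We begin with the terminology. For a nonzero proper ideal $I$ of a Noetherian domain $A$, there is a unique irredundant set of discrete valuations $v_1,\ldots,v_r$, nonnegative on $A$, such that
\[
\overline{I^n}=\{x\in A\mid v_i(x)\ge n\,v_i(I)\ \text{for}\ 1\le i\le r\}
\]
for all $n\ge 1$. These are the \textit{Rees valuations} of $I$. When $A$ is excellent, they correspond to the irreducible components of the divisor defined by $I$ on the normalized blow-up of $I$; see \cite[Chapter 10]{SH}. The ideal $I$ is \textit{normal} if $\overline{I^n}=I^n$ for all $n\ge1$.

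\begin{defn}[{Sally \cite{Sal}}]
The ideal $I$ is called \textit{one-fibered} if it has exactly one Rees valuation.
\end{defn}

The maximal ideal of a regular local ring of positive dimension is one-fibered, and so are Zariski's simple complete $\m$-primary ideals in dimension two. Muhly \cite{Mu} and G\"ohner \cite{Go} studied one-fibered ideals under the name of asymptotically irreducible ideals. Fedder, Huneke, and H\"ubl \cite{FHH} used them to control the orders of derivatives.

According to \cite{HS}, an $\m$-primary ideal $I$ of an analytically irreducible local ring is one-fibered if and only if there is $b\ge0$ such that $xy\in I^{2n+b}$ always implies $x\in I^n$ or $y\in I^n$. The case $b=0$ is the following condition, which makes sense in any ring:
\begin{equation*}\tag{C}
\text{for all $n\ge 1$ and $x,y\in A$,}\quad xy\in I^{2n}\ \Longrightarrow\ x\in I^n\ \text{or}\ y\in I^n .
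\end{equation*}
Normal one-fibered ideals clearly satisfy (C).

\begin{quest}[{H\"ubl and Swanson \cite{HS}; see also \cite{Sw}}]\label{Q-normal}
Is an $\m$-primary ideal of an analytically irreducible local ring normal whenever it satisfies (C)?
\end{quest}

\begin{quest}[{Sally \cite{Sal}; cf.\ Muhly \cite{Mu}}]\label{Q-exist}
Does every analytically irreducible local ring $(A,\m)$ of positive dimension contain a one-fibered $\m$-primary ideal?
\end{quest}

Beddani and Messirdi have examined Question \ref{Q-normal} for monomial ideals. The earlier answers to Question \ref{Q-exist} concern complete normal local domains of dimension two:
\begin{enumerate}
\item[(1)] such an ideal exists if the divisor class group is torsion, in particular if the residue field is algebraic over a finite field (G\"ohner \cite{Go});
\item[(2)] there is an example with no such ideal, so that the answer is negative in general (Cutkosky \cite{Cu}).
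\end{enumerate}

Our first theorem answers Question \ref{Q-normal} affirmatively, with no local hypothesis on the ring or the ideal.

\begin{thm}[See Theorem \ref{Normal-thm}]\label{Main-normal}
A nonzero proper ideal of a Noetherian domain satisfies {\rm (C)} if and only if it is normal and one-fibered.
\end{thm}

The second theorem decides Question \ref{Q-exist} for the class of complete normal local domains with any given dimension and residue field. Mixed characteristic is allowed.

\begin{thm}[See Theorems \ref{Exist-thm} and \ref{Many-thm}]\label{Main-exist}
Let $k$ be a field and let $d\ge2$. Then the following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $k$ is algebraic over a finite field;
\item[$(2)$] every $d$-dimensional complete normal local domain $(A,\m)$ with $A/\m\cong k$ has a normal one-fibered $\m$-primary ideal;
\item[$(3)$] every such ring has a one-fibered $\m$-primary ideal.
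\end{enumerate}
\end{thm}

Normality of the ring is needed here, even if $k$ is finite (Example \ref{Nonnormal}). For $d\ge3$, the rings that we use to prove $(3)\Rightarrow(1)$ have nonisolated singularities. Over $\CC$, the size of the Chow group of zero-cycles gives isolated examples as well.

\begin{thm}[See Theorem \ref{Many-thm} and Example \ref{Ex-hyp}]\label{Main-isolated}
Let $d\ge2$ and $r\ge1$. There is a $d$-dimensional complete normal local domain $(A,\m)$ with residue field $\CC$, regular on the punctured spectrum, in which every $\m$-primary ideal has at least $r$ Rees valuations.
\end{thm}

The paper has three further sections. Section 2 contains the proof of Theorem \ref{Main-normal}. The implication $(1)\Rightarrow(2)$ of Theorem \ref{Main-exist} occupies Section 3. The examples of Section 4 finish the proof of that theorem and give Theorem \ref{Main-isolated}.

Throughout, local rings are Noetherian. For a scheme $V$ of finite type over a field, $\CH_i(V)$ is the Chow group of $i$-cycles with rational coefficients.

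\section{Normality of ideals satisfying (C) (Proof of Theorem \ref{Main-normal})}

In this section $A$ is a Noetherian domain and $I$ is a nonzero proper ideal, except in Corollary \ref{Normal-cor}. We need one classical fact.

\begin{lem}[{Ratliff and Rush \cite{RR}}]\label{RR}
There is an integer $n_0$ such that $I^{n+s}:I^s=I^n$ for all $n\ge n_0$ and $s\ge0$.
\end{lem}

The main point below is that (C) implies a version of itself with two different exponents. The passage from that version to normality is a graded form of Samuel's argument \cite{Sam} that a subring whose complement is multiplicatively closed is integrally closed.

\begin{thm}\label{Normal-thm}
The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $I$ satisfies {\rm (C)};
\item[$(2)$] for all $a,b\ge0$ and $x,y\in A$, if $xy\in I^{a+b}$, then $x\in I^a$ or $y\in I^b$;
\item[$(3)$] $I$ is normal and one-fibered.
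\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$ We first remove the restriction on $n$ in Lemma \ref{RR}.

\medskip
\noindent{\it Claim.} $I^{a+s}:I^s=I^a$ for all $a\ge1$ and $s\ge0$.
\medskip

Let $xI^s\subset I^{a+s}$. Induction on $j$ gives $x^jI^s\subset I^{aj+s}$, because
\[
x\cdot I^{aj+s}=I^{aj}\cdot xI^s\subset I^{a(j+1)+s}.
\]
By Lemma \ref{RR}, $x^{2^e}\in I^{2^ea}$ for large $e$. Condition (C) says in particular that $z^2\in I^{2n}$ implies $z\in I^n$. Using this $e$ times we get $x\in I^a$, which proves the claim.

To prove (2) we may assume $1\le a\le b$. Let $xy\in I^{a+b}$ and $y\notin I^b$. For each $u\in I^{b-a}$ we have $(ux)y\in I^{2b}$, so $ux\in I^b$ by (C). Hence $x\in I^b:I^{b-a}=I^a$.

\medskip

\noindent
$(2)\Longrightarrow(3)$ Suppose that $x\in\overline{I^n}\setminus I^n$, and choose an equation
\[
x^{\ell}+a_1x^{\ell-1}+\cdots+a_{\ell}=0,\qquad a_j\in I^{nj}.
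\]
Put $y_0=1$ and $y_j=xy_{j-1}+a_j$ for $1\le j\le\ell$, so that $y_\ell=0$. If $y_j\in I^{nj}$, then $xy_{j-1}=y_j-a_j\in I^{n+n(j-1)}$, and (2) gives $y_{j-1}\in I^{n(j-1)}$. Descending from $j=\ell$, we reach $y_1\in I^n$. Then $x=y_1-a_1\in I^n$, a contradiction. Thus $I$ is normal.

Let $v_1,\ldots,v_r$ be the Rees valuations of $I$. Put $w_i=v_i/v_i(I)$ and $w=\min_i w_i$. By normality, $I^n=\{x\in A\mid w(x)\ge n\}$. Assume that $r\ge2$. Irredundancy provides nonzero $x,y\in A$ such that $w_1(x)<w_i(x)$ for all $i\ne1$ and $w_2(y)<w_i(y)$ for all $i\neq2$. Then
\[
\delta=w(xy)-w(x)-w(y)>0 .
\]
Choose an integer $N$ with $N\delta\ge2$, and put $a=\lfloor Nw(x)\rfloor+1$ and $b=\lfloor Nw(y)\rfloor+1$. We have $x^Ny^N\in I^{a+b}$, whereas $x^N\notin I^a$ and $y^N\notin I^b$. This contradicts (2), so $r=1$.

\medskip

\noindent
$(3)\Longrightarrow(1)$ If $v$ is the Rees valuation, then $I^n=\{x\in A\mid v(x)\ge n\,v(I)\}$, and (C) follows.
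\end{proof}

\begin{cor}\label{Normal-cor}
In an arbitrary Noetherian ring $A$, every ideal $I$ satisfying {\rm (C)} is normal.
\end{cor}

\begin{proof}
We may assume $I\ne A$. By (C), the ideal $\fkp=\bigcap_n I^n$ is prime. The ideal $I/\fkp$ of $A/\fkp$ satisfies (C), so it is zero or normal by Theorem \ref{Normal-thm}. In either case $I^n$ is the inverse image of an integrally closed ideal of $A/\fkp$.
\end{proof}

The exponent $2n$ in (C) cannot be replaced by $2n+1$.

\begin{ex}
Let $A=k[[s,t]]$ and $I=(s^2,t^2)$. If $xy\in I^{2n+1}\subset\m^{4n+2}$, then $x$ or $y$ lies in $\m^{2n+1}\subset I^n$. However, $st\in\overline I\setminus I$.
\end{ex}

\section{Existence of one-fibered ideals}

Our goal in this section is the following theorem, which contains the implication $(1)\Rightarrow(2)$ of Theorem \ref{Main-exist}.

\begin{thm}\label{Exist-thm}
Let $(A,\m)$ be a local ring of positive dimension whose completion is normal. If $A/\m$ is algebraic over a finite field, then $A$ has a normal one-fibered $\m$-primary ideal.
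\end{thm}

Since excellent normal local rings have normal completions, we obtain the next statement.

\begin{cor}
Let $A$ be the local ring at a closed point of a normal scheme of finite type over $\mathbb Z$, with $\dim A>0$. Then $A$ has an $\m$-primary ideal whose Rees algebra is normal and whose blow-up has an irreducible closed fiber.
\end{cor}

\subsection{Finitely generated valuations}
Let $(A,\m)$ be a complete local domain of dimension $d>0$ with residue field $k$. For an integer-valued valuation $v$ that is nonnegative on $A$ and positive on $\m$, put $\fka_n(v)=\{x\in A\mid v(x)\ge n\}$. We say that $v$ is \textit{finitely generated} if $\bigoplus_{n\ge0}\fka_n(v)$ is a finitely generated $A$-algebra.

We use the following standard fact. Let $\{F_n\}_{n\ge0}$ be a multiplicative filtration of ideals with $F_0=A$ and $F_1=\m$, such that $\bigoplus F_n$ is finitely generated over $A$. Then there is $e\ge1$ with $F_{en}=F_e^n$ for all $n$. In particular, $\bigcap F_n=0$ and $\dim\bigoplus F_n/F_{n+1}=d$.

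\begin{lem}\label{Fg}
The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $A$ has a one-fibered $\m$-primary ideal;
\item[$(2)$] $A$ has a finitely generated valuation;
\item[$(3)$] $A$ has an $\m$-primary ideal satisfying {\rm (C)}.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Longrightarrow(2)$ Let $I$ be such an ideal, $v$ its Rees valuation, and $e=v(I)$. Then $\fka_{en}(v)=\overline{I^n}$, and the ring $\bigoplus_n\overline{I^n}$ is finite over the Rees algebra of $I$ because $A$ is a complete domain; see \cite[Chapter 9]{SH}. For $0\le j<e$, the module $\bigoplus_n\fka_{en+j}(v)$ is an ideal of this ring. Hence $v$ is finitely generated.

$(2)\Longrightarrow(3)$ If $\fka_{en}(v)=\fka_e(v)^n$ for all $n$, then $\fka_e(v)$ satisfies (C).

$(3)\Longrightarrow(1)$ Apply Theorem \ref{Normal-thm}.
\end{proof}

The next lemma lifts valuations from a hypersurface. Kaveh and Murata \cite{KM} combine a lifting of this kind with Bertini's theorem to degenerate projective varieties, and our induction is a local counterpart of theirs.

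\begin{lem}\label{Lift}
Suppose that $d\ge2$ and that $f\in\m$ generates a nonzero prime ideal. If $B=A/fA$ has a finitely generated valuation, then so does $A$.
\end{lem}

\begin{proof}
Let $u$ be a finitely generated valuation of $B$. There are $g_1,\ldots,g_s\in\m$, whose images in $B$ have values $w_1,\ldots,w_s\ge1$, such that $\fka_n(u)$ is generated by the images of the monomials in the $g_i$ of weight at least $n$. Here $g_i$ has weight $w_i$. The graded domain $G=\bigoplus\fka_n(u)/\fka_{n+1}(u)$ has dimension $d-1$ and a presentation
\[
G=k[X_1,\ldots,X_s]/(\Phi_1,\ldots,\Phi_m),
\]
where $X_i$ has degree $w_i$ and maps to the initial form of $g_i$, and $\Phi_j$ is homogeneous of some degree $\delta_j$.

Give $f$ a weight $N\ge1$ that exceeds every $\delta_j$. Let $F_n\subset A$ be the ideal generated by the monomials in $g_1,\ldots,g_s,f$ of weight at least $n$. Then $F_1=\m$ and $\bigoplus F_n$ is finitely generated. Thus $G'=\bigoplus F_n/F_{n+1}$ has dimension $d$, and there is a graded surjection $k[X_1,\ldots,X_s,T]\to G'$ sending $X_i$ and $T$ to the classes of $g_i$ and $f$.

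Lift $\Phi_j$ to a homogeneous polynomial $\widetilde\Phi_j$ over $A$. The image of $\widetilde\Phi_j(g_1,\ldots,g_s)$ in $B$ lies in $\fka_{\delta_j+1}(u)$. Therefore
\[
\widetilde\Phi_j(g_1,\ldots,g_s)\in F_{\delta_j+1}+fA=F_{\delta_j+1},
\]
and we obtain a surjection $G[T]\to G'$. It is an isomorphism, since $G[T]$ is a domain of dimension $d=\dim G'$. So $G'$ is a domain, and $v(x)=\max\{n\mid x\in F_n\}$ defines a valuation with $\fka_n(v)=F_n$.
\end{proof}

\subsection{Proof of Theorem \ref{Exist-thm}}
The first of the next two results starts the induction, and the second supplies the hypersurfaces.

\begin{lem}[{G\"ohner \cite{Go}}]\label{Gohner}
A two-dimensional complete normal local domain whose residue field is algebraic over a finite field has a one-fibered $\m$-primary ideal.
\end{lem}

\begin{lem}[{Flenner \cite[Satz 2.1]{Fl}, Trivedi \cite{Tr}}]\label{Bertini}
Let $(A,\m)$ be a local ring and let $\Lambda$ be a finite set of nonmaximal prime ideals. Then there is $f\in\m$ that lies in no member of $\Lambda$ and satisfies $f\notin\fkp^{(2)}$ for every prime ideal $\fkp\ne\m$.
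\end{lem}

We include the proof of the following known consequence.

\begin{lem}\label{Section}
Let $(A,\m)$ be a complete normal local domain of dimension at least three. Then there is $0\ne f\in\m$ such that $A/fA$ is a domain which is normal on the punctured spectrum.
\end{lem}

\begin{proof}
Let $\Lambda$ consist of the primes of height two in the singular locus, together with the primes $\fkp\ne\m$ such that $\depth A_\fkp=2<\height\fkp$. The former are minimal in the closed singular locus, so they are finite in number. For the latter, write $A$ as a quotient of a regular local ring $R$, and let $h$ be the height of the inverse image of $\fkp$ in $R$. The Auslander--Buchsbaum formula and the condition $(S_2)$ show that $\fkp$ is minimal in the support of $\operatorname{Ext}_R^{h-2}(A,R)$. Thus $\Lambda$ is finite.

Choose $f$ as in Lemma \ref{Bertini}, and let $\fkp\neq\m$ be a prime containing $f$. If $\height\fkp\le2$, then $A_\fkp$ and $A_\fkp/fA_\fkp$ are regular. If $\height\fkp\ge3$, then $\depth A_\fkp/fA_\fkp\ge2$. By Serre's criterion, the punctured spectrum of $A/fA$ is normal. It is connected by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, and hence it is integral. Since $\depth A/fA\ge1$, the ring $A/fA$ is a domain.
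\end{proof}

\begin{proof}[Proof of Theorem \ref{Exist-thm}]
By Theorem \ref{Normal-thm}, it suffices to find an $\m$-primary ideal satisfying (C). If $J\subset\widehat A$ is such an ideal, then so is $J\cap A$, because $(J\cap A)^n=J^n\cap A$. We may therefore assume that $A$ is complete.

We argue by induction on $d=\dim A$. For $d=1$, take $\m$. For $d=2$, use Lemmas \ref{Gohner} and \ref{Fg}. Let $d\ge3$, choose $f$ as in Lemma \ref{Section}, and put $B=A/fA$. The normalization $C$ of $B$ is a complete normal local domain of dimension $d-1$, and its residue field is finite over $A/\m$. By induction, $C$ has an ideal $J$ that is primary to its maximal ideal and satisfies (C).

Since $C/B$ has finite length, some power $J^e$ lies in the conductor $B:C$. Then $J^e$ is an ideal of $B$, primary to the maximal ideal of $B$, and its powers in $B$ and in $C$ coincide. So it satisfies (C) in $B$. Lemmas \ref{Fg} and \ref{Lift} now give the required ideal of $A$.
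\end{proof}

The theorem does not extend to all complete local domains, even to those with a regular normalization.

\begin{ex}\label{Nonnormal}
Let $k$ be any field and $B=k[[s,t]]$. Put
\[
g=st+s^4+t^4,\qquad h=st(s-t),\qquad A=k[[g]]+hB .
\]
As $B$ is finite over $k[[g,h]]\subset A$, the ring $A$ is a complete local domain with normalization $B$. Let $I\subset A$ be $\m$-primary. Its image in $A/hB\cong k[[g]]$ is generated by $g^e$ for some $e\ge1$. Hence $IB$ restricts to ideals of orders $4e$, $4e$, and $2e$ on the lines $s=0$, $t=0$, and $s=t$, respectively. In particular, the order of $IB$ is at most $2e$.

It follows that the transform of $IB$ on the blow-up of $(s,t)B$ has base points in the two directions $s=0$ and $t=0$. Each base point is the center of a Rees valuation of $IB$; see \cite[Chapter 14]{SH}. Since $I$ and $IB$ have the same Rees valuations, $I$ is not one-fibered.
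\end{ex}

\section{Rings without one-fibered ideals (Proofs of Theorems \ref{Main-exist} and \ref{Main-isolated})}

Throughout this section, $k$ is an infinite field and $V$ is a smooth connected projective $k$-variety of dimension $n\ge1$. We fix an ample line bundle $H$ on $V$ and a point $P\in V(k)$, and we assume that
\begin{equation*}\tag{$*$}
[P]\notin c_1(H)\cap\CH_1(V)\quad\text{in}\ \CH_0(V).
\end{equation*}
This condition is unchanged when $H$ is replaced by a positive power.

\begin{thm}\label{Many-thm}
For every $r\ge1$ there is a complete normal local $k$-algebra $A$ of dimension $n+1$ with residue field $k$ such that:
\begin{enumerate}
\item[$(1)$] $A$ is regular on the punctured spectrum;
\item[$(2)$] for each $c\ge0$, every ideal of $A[[t_1,\ldots,t_c]]$ that is primary to the maximal ideal has at least $r$ Rees valuations.
\end{enumerate}
\end{thm}

For $n=1$, condition $(*)$ concerns a divisor class of infinite order on a curve. Classes of this kind are the source of Cutkosky's example \cite{Cu}. The proof below uses zero-cycles in their place. We first exhibit triples $(V,H,P)$ and deduce the theorems of the introduction.

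\begin{ex}\label{Ex-ell}
Suppose that $k$ is not algebraic over a finite field. Then there is an elliptic curve $V$ over $k$ with a rational point $P$ of infinite order. Indeed, $k$ contains $\QQ$ or some $\mathbb F_p(t)$. Over $\QQ$, take the point $(0,0)$ on $y^2+y=x^3-x$. Over $\mathbb F_p(t)$, start from an elliptic curve $C$ over $\mathbb F_p$ with $x$-coordinate $t$. The generic point of $C$ has infinite order, and it is rational on the twist of $C$ by the quadratic extension $\mathbb F_p(C)/\mathbb F_p(t)$.

If $O$ is the origin of $V$ and $H=\calO_V(O)$, then $c_1(H)\cap\CH_1(V)=\QQ[O]$, so $(*)$ holds.
\end{ex}

\begin{ex}\label{Ex-hyp}
Let $k=\CC$, let $V\subset\PP^{n+1}$ be a smooth hypersurface of degree $n+2$, and let $H=\calO_V(1)$. The group $c_1(H)\cap\CH_1(V)$ lies in the image of $\CH_0(V')$ for a hyperplane section $V'$. By the theorem of Mumford and Roitman, in the form of Bloch and Srinivas \cite{BS}, surjectivity of $\CH_0(V')\to\CH_0(V)$ would imply $H^0(V,\Omega_V^n)=0$; see also \cite[Chapter 3]{Vo}. But $\Omega_V^n\cong\calO_V$. Hence $(*)$ holds for some $P$.
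\end{ex}

\begin{proof}[Proofs of Theorems \ref{Main-exist} and \ref{Main-isolated}]
In Theorem \ref{Main-exist}, $(1)\Rightarrow(2)$ follows from Theorem \ref{Exist-thm}, and $(2)\Rightarrow(3)$ is clear. If (1) fails, apply Theorem \ref{Many-thm} to Example \ref{Ex-ell} with $r=2$ and $c=d-2$. The ring $A[[t_1,\ldots,t_{d-2}]]$ is a complete normal local domain of dimension $d$ for which (3) fails. For Theorem \ref{Main-isolated}, use Example \ref{Ex-hyp} with $n=d-1$ and $c=0$.
\end{proof}

\subsection{Construction of the rings}
We obtain $A$ by a formal plumbing of $r$ copies of a blow-up of $V$ to a blow-up of $\PP^n$.

\begin{prop}\label{Construct}
Let $r\ge1$. After replacing $H$ by a power, there exist a complete normal local $k$-algebra $(A,\m)$ of dimension $n+1$ with residue field $k$ and a projective birational morphism $Y\to\Spec A$ with the following properties:
\begin{enumerate}
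\item[$(1)$] $Y$ is regular, and $Y\to\Spec A$ is an isomorphism outside $\m$;
\item[$(2)$] the reduced closed fiber is a divisor $E=E_0+E_1+\cdots+E_r$ such that $\calO_Y(-E)$ is ample and $E_1,\ldots,E_r$ are pairwise disjoint;
\item[$(3)$] for $1\le i\le r$ there is a surjective $k$-morphism $\psi_i\colon E\to V$ such that $\calO_Y(E_i)|_E\otimes\psi_i^*H$ is trivial on $E\setminus\psi_i^{-1}(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it The pieces.} For $1\le i\le r$, let $E_i$ be a copy of the blow-up of $V$ at $P$, with exceptional divisor $D_i$. Let $E_0$ be the blow-up of $\PP^n_k$ at $r$ distinct rational points, with exceptional divisors $D_1',\ldots,D_r'$. When $n=1$, these blow-ups are isomorphisms and the divisors are the points themselves. Omitting pull-backs from the notation, put
\[
N_i=H^{-1}(D_i)\quad(1\le i\le r),\qquad N_0=\calO_{\PP^n}(-e)(D_1'+\cdots+D_r').
\]
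We replace $H$ by a power and take $e$ large, so that $N_i^{-1}(-D_i)$ and $N_0^{-1}(-\sum D_i')$ are ample. For $0\le i\le r$, let $T_i$ be the total space of $N_i$. It contains $E_i$ as the zero section, with normal bundle $N_i$.

Let $\Theta$ be the total space of $\calO(-1)\oplus\calO(-1)$ over $\PP^{n-1}$, and let $\Theta',\Theta''\subset\Theta$ be the two summands. Each of $\Theta',\Theta''$ is the blow-up of $\mathbb A^n$ at the origin, with exceptional divisor $D=\Theta'\cap\Theta''$. Moreover, $\Theta$ is the total space of $\calO(D)$ over either of them.

Choose formal coordinates at $P$ and a trivialization of $H$ near $P$. They identify the completion of $T_i$ along $D_i$ with the completion of $\Theta$ along $D$, so that $E_i$ corresponds to $\Theta'$. In the same way, we identify the completion of $T_0$ along $D_i'$ with that of $\Theta$ along $D$, but now so that $E_0$ corresponds to $\Theta''$.

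\medskip

\noindent
{\it Gluing.} For $s\ge1$, these identifications embed the scheme $s\Theta'\cap s\Theta''$ as a closed subscheme of both $sE_i\subset T_i$ and $sE_0\subset T_0$. Let $Y_s$ be the scheme obtained by gluing $sE_1,\ldots,sE_r$ to $sE_0$ along these closed subschemes; see \cite{Fe}. Let $R$ be the complete local ring of $\Theta$ at a closed point of $D$, and let $u,v\in R$ be equations of $\Theta',\Theta''$. The corresponding complete local ring of $Y_s$ is
\[
R/(u^s)\times_{R/(u^s,v^s)}R/(v^s)=R/(uv)^s .
\]
Thus $Y_s$ is the closed subscheme of $Y_{s+1}$ defined by the $s$th power of the ideal of $Y_1$. The limit $\fkY$ of the $Y_s$ is therefore a Noetherian formal scheme, and its complete local rings at closed points are regular of dimension $n+1$.

The subscheme $E=Y_1=E_0+\cdots+E_r$ is a connected reduced divisor on $\fkY$. Its ideal $\calI$ is an ideal of definition, and $E_i$ has normal bundle $N_i$. Hence $\calI$ restricts to $N_i^{-1}(-D_i)$ on $E_i$ for $i\ge1$, and to $N_0^{-1}(-\sum D_i')$ on $E_0$. So $\calI|_E$ is ample.

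Define $\psi_i$ to be the blow-down map on $E_i$ and the constant map with value $P$ on the other components. Then $E\setminus\psi_i^{-1}(P)=E_i\setminus D_i$, and on this set $N_i\otimes H=\calO(D_i)$ is trivial. This gives (3).

\medskip

\noindent
{\it Algebraization.} We have $H^1(E,\calI^t|_E)=0$ for all large $t$. Lifting order by order, we see that $H^0(\fkY,\calI^t)\to H^0(E,\calI^t|_E)$ is surjective for large $t$. We may thus choose $t\ge1$ and sections $x_0,\ldots,x_n\in H^0(\fkY,\calI^t)$ that generate $\calI^t$.

Let $Q$ be the blow-up of $\Spec k[[X_0,\ldots,X_n]]$ at the closed point. The assignment $X_j\mapsto x_j$ defines an adic morphism from $\fkY$ to the completion of $Q$ along its exceptional divisor. It is finite, because $\calI|_E$ is ample. By Grothendieck's existence theorem \cite[5.4.4]{EGA}, it is the completion of a finite morphism $Y\to Q$.

All closed points of $Y$ lie on $E$. Hence $Y$ is regular and connected of dimension $n+1$, and $Y\to Q$ is surjective. The ring $A=H^0(Y,\calO_Y)$ is a normal domain, finite over $k[[X_0,\ldots,X_n]]$, and so it is complete and local. Its residue field is $k$, since $E$ has a rational point. Outside the closed point, $Y$ is finite over $\Spec k[[X_0,\ldots,X_n]]$, so it coincides there with $\Spec A$. Finally, $\calO_Y(-E)$ is ample because its restriction to $E$ is ample.
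\end{proof}

\subsection{Proof of Theorem \ref{Many-thm}}
Take $A$ and $Y$ as in Proposition \ref{Construct}, and put $S=A[[t_1,\ldots,t_c]]$. A valuation that is nonnegative on $S$ has a center on $Y$, by restriction to the fraction field of $A$. Since $E_1,\ldots,E_r$ are pairwise disjoint, Theorem \ref{Many-thm} follows from the next proposition.

\begin{prop}\label{Forced}
Let $I\subset S$ be primary to the maximal ideal, and let $1\le i\le r$. Then $I$ has a Rees valuation whose center on $Y$ is contained in $E_i$.
\end{prop}

\begin{proof}
Let $\overline X$ and $X$ be the normalized blow-ups of $I$ on $\Spec S$ and on the integral scheme $Y\times_A\Spec S$, respectively. Let $X_0$ be the fiber of $X$ over the closed point of $\Spec S$, so that $\dim X_0\le n+c$. There are natural morphisms
\[
\beta\colon X\to\overline X,\qquad\rho\colon X\to Y,
\]
and $\beta$ is projective and birational. The line bundle $L=I\calO_X$ is the pull-back of $I\calO_{\overline X}$. Put $\Sigma=\beta(X_0\cap\rho^{-1}(E_i))$.

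Assume that the assertion is false. The closed fiber of $\overline X$ has pure dimension $n+c$, and its components correspond to the Rees valuations of $I$. Since $\beta$ is an isomorphism over their generic points, none of them lies in $\Sigma$. Hence $\dim\Sigma\le n+c-1$.

We first cut down to dimension $n+1$. Let $h_1,\ldots,h_c$ be general $k$-linear combinations of generators of $I$. They form a system of parameters of $S/\m S$, so $S/(h_1,\ldots,h_c)$ is finite over $A$. Regard them also as sections of $I\calO_{\overline X}$ and of $L$. Their common zero locus meets $\Sigma$ in dimension at most $n-1$, and it meets $X_0$ in a nonempty set of dimension at most $n$.

Let $X'$ be an irreducible component of the zero locus in $X$, with its reduced structure; for $c=0$ we have $X'=X$. Then $\dim X'\ge n+1$, so $X'\not\subset X_0$. The scheme $X'$ is projective over $A$. It is finite over the punctured spectrum of $A$, because $X\to\Spec S$ is an isomorphism outside the zero set of $\m S$. Consequently $\dim X'=n+1$, and $\rho\colon X'\to Y$ is surjective.

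From now on we work on $X'$. Its reduced closed fiber $X_0'$ is a projective $k$-scheme of pure dimension $n$. Write $L|_{X'}=\calO_{X'}(-Z)$, where $Z$ is an effective Cartier divisor with support $X_0'$. For effective Cartier divisors $\Delta,\Delta'$ on $X'$ supported in $X_0'$, commutativity of intersections \cite[Theorem 2.4 and Section 20.1]{Fu} gives
\begin{equation}\label{eq:comm}
c_1(\calO(\Delta))\cap[\Delta']=c_1(\calO(\Delta'))\cap[\Delta]\quad\text{in}\ \CH_{n-1}(X_0').
\end{equation}
Put
\[
\varphi=\psi_i\circ\rho\colon X_0'\to V,\qquad B=\varphi^*H,\qquad \gamma=c_1(L)^{n-1}\cap[Z]\in\CH_1(X_0').
\]

\medskip
\noindent{\it Claim 1.} The zero-cycle $c_1(B)\cap\gamma$ has degree zero.
\medskip

Let $\Delta=\rho^*E_i$, and let $F$ be a component of $\Delta$. The set $\beta(F)$ lies in $\Sigma$ and in the zero locus of the $h_j$, so $\dim\beta(F)\le n-1$. Thus $L|_F$ has $n$ sections without common zeros, and $c_1(L)^n\cap[F]=0$. By \eqref{eq:comm},
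\begin{equation}\label{eq:zero}
c_1(\calO(\Delta))\cap\gamma=-c_1(L)^n\cap[\Delta]=0\quad\text{in}\ \CH_0(X_0').
\end{equation}
By Proposition \ref{Construct} (3), the line bundle $M=\calO(\Delta)|_{X_0'}\otimes B$ is trivial outside $\varphi^{-1}(P)$. So for every integral curve $C\subset X_0'$, the class $c_1(M)\cap[C]$ is represented by a cycle on $\varphi^{-1}(P)$. The projection formula and \eqref{eq:zero} now yield
\[
c_1(H)\cap\varphi_*\gamma=\varphi_*(c_1(B)\cap\gamma)=\varphi_*(c_1(M)\cap\gamma)=a[P]
\]
for some $a\in\QQ$. Condition $(*)$ forces $a=0$, and Claim 1 follows.

\medskip
\noindent{\it Claim 2.} The zero-cycle $c_1(B)\cap\gamma$ has positive degree.
\medskip

The bundle $L$ is $\rho$-ample and $\calO_Y(-E)$ is ample. Hence, for large $b$, the divisor $W=Z+b\,\rho^*E$ gives an ample line bundle $L'=\calO_{X'}(-W)$. Both $Z$ and $W$ contain every component of $X_0'$ with positive multiplicity. Consider the intersection numbers
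\[
\tau_j=(B\cdot L^j\cdot L'^{\,n-1-j}\cdot Z),\qquad 0\le j\le n-1 .
\]
The bundles $B$, $L$, and $L'$ are nef on $X_0'$, so each component of $X_0'$ makes a nonnegative contribution to any such product.

Some component $F$ of $X_0'$ maps onto $V$, and for it $(B\cdot L'^{\,n-1}\cdot F)>0$. Thus $\tau_0>0$. Suppose that $\tau_j>0$ with $j\le n-2$. By \eqref{eq:comm} we have $c_1(L')\cap[Z]=c_1(L)\cap[W]$, whence
\[
(B\cdot L^{j+1}\cdot L'^{\,n-2-j}\cdot W)=\tau_j>0 .
\]
Therefore $(B\cdot L^{j+1}\cdot L'^{\,n-2-j}\cdot F)>0$ for some component $F$ of $X_0'$, and so $\tau_{j+1}>0$. By induction, $\deg(c_1(B)\cap\gamma)=\tau_{n-1}>0$.

\medskip

The two claims contradict each other, and the proposition is proved.
\end{proof}

Theorem \ref{Main-exist} does not determine the residue fields over which a counterexample of dimension at least three can have an isolated singularity. In particular, we do not know the answer to the following.

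\begin{quest}
Let $A$ be a complete normal local domain of dimension at least three with residue field $\overline{\QQ}$, and suppose that $A$ is regular on the punctured spectrum. Does $A$ have a one-fibered $\m$-primary ideal?
\end{quest}

\end{document}
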